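\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathscr G}
\newcommand{\K}{\mathscr K}
\newcommand{\T}{\mathscr T}
\newcommand{\lp}[1]{{}^{\bot #1}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Sharp theorems on ortho-symmetric modules]{Sharp derived equivalence and Gorenstein theorems for ortho-symmetric modules}
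\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the two main theorems of Chen and Koenig on ortho-symmetric modules and determine their exact range. Their derived equivalence theorem is freed from its maximality hypothesis, and all patterns of vanishing of $\Ext^1,\dots,\Ext^n$ under which it holds are found. For every $n\geq2$, any non-empty finite set of positive integers is the set of numbers of non-projective summands of the maximal $n$-ortho-symmetric modules over some symmetric algebra. Their Gorenstein theorem is turned into an equivalence. Its converse fails whenever the second parameter is at least two.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

Ortho-symmetric modules, introduced by Chen and Koenig \cite{CK}, are a Gorenstein analogue of Iyama's maximal orthogonal modules. Two theorems of \cite{CK} support this analogy. The first says that maximal $1$-ortho-symmetric modules have derived equivalent endomorphism algebras. The second says that a rigid generator-cogenerator is ortho-symmetric if its endomorphism algebra is Gorenstein of small enough dimension. They leave three questions open.
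\begin{enumerate}
\item Under which hypotheses does the first theorem hold in higher degrees?
\item How many summands can a maximal ortho-symmetric module have?
\item Which property of the endomorphism algebra is equivalent to ortho-symmetry? Is it the Gorenstein property?
\end{enumerate}
This article answers them over an arbitrary field $k$.

Let $A$ be a finite-dimensional $k$-algebra and $M$ an $A$-module. Write $\#(M)$ for the number of isomorphism classes of indecomposable summands of $M$. The category $\lp nM$ consists of the modules $X$ with $\Ext^i_A(X,M)=0$ for $1\leq i\leq n$, and $M^{\bot n}$ is defined dually. The module $M$ is \emph{$n$-rigid} if $M\in\lp nM$. Following \cite{CK}, an $n$-rigid generator-cogenerator $M$ is \emph{$(n,m)$-ortho-symmetric} if
\[
\lp nM\cap M^{\bot m}=\lp mM\cap M^{\bot n},
\]
and \emph{$n$-ortho-symmetric} if this holds for $m=0$. An $n$-ortho-symmetric module $M$ is \emph{maximal} if $M\oplus X$ is $n$-ortho-symmetric only for $X\in\add M$.

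\medskip
\emph{Derived equivalences -- Question (1).}

Let $\Sigma\subseteq\{1,\dots,n\}$. We call $(M,N)$ a \emph{$\Sigma$-pair} if $M$ and $N$ are $n$-ortho-symmetric modules over the same algebra $A$ and
\[
\Ext^i_A(M,N)=0\quad\text{for all }i\in\{1,\dots,n\}\setminus\Sigma .
\]
For $\Sigma=\{1,\dots,n\}$ no vanishing is required. The derived equivalences of \cite[Theorems A and 4.3]{CK} concern $\{n\}$-pairs in which $M$ is maximal.

\begin{thm}\label{A}
For $n\geq1$ and $\Sigma\subseteq\{1,\dots,n\}$ the following are equivalent.
\begin{enumerate}
\item $\Sigma\subseteq\{1\}$ or $\Sigma\subseteq\{n\}$.
\item For every $\Sigma$-pair $(M,N)$ there are $n$-ortho-symmetric modules $M\oplus K$ and $N\oplus C$ with derived equivalent endomorphism algebras.
\item For every $\Sigma$-pair $(M,N)$ of maximal $n$-ortho-symmetric modules, the endomorphism algebras of $M$ and $N$ are derived equivalent.
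\item For every $\Sigma$-pair $(M,N)$ of maximal $n$-ortho-symmetric modules, $\#(M)=\#(N)$.
\end{enumerate}
\end{thm}

So any two $1$-ortho-symmetric modules, maximal or not, have completions with derived equivalent endomorphism algebras. The analogous statement is false for every $n\geq2$.

\medskip
\emph{Numbers of summands -- Question (2).}

The implication from (4) to (1) comes from a more precise result.

\begin{thm}\label{B}
Let $n\geq2$, and let $\Sigma\subseteq\{1,\dots,n\}$ be contained neither in $\{1\}$ nor in $\{n\}$. Let $c_1,\dots,c_s$ be positive integers, $s\geq2$. There are a connected symmetric algebra $A$ with $\rad^4A=0$ and maximal $n$-ortho-symmetric $A$-modules $M_1,\dots,M_s$ such that:
\begin{enumerate}
\item $\#(M_j)=\#(A)+c_j$, and $(M_j,M_l)$ is a $\Sigma$-pair for $j<l$.
\item Every maximal $n$-ortho-symmetric $A$-module $M$ satisfies $\#(M)=\#(A)+c_j$ for some $j$.
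\item If $c_1<c_2$, there is a $\Sigma$-pair $(M_1,N)$ with $\#(N)=\#(M_1)$ such that $\End_A(M_1)$ and $\End_A(N)$ are not derived equivalent.
\end{enumerate}
\end{thm}

Thus neither part of \cite[Theorem A]{CK} extends to any $n\geq2$.

\medskip
\emph{Gorenstein properties -- Question (3).}

Consider the following condition on an algebra $\Lambda$.
\begin{itemize}
\item[$(G_r)$] Every $\Lambda$-module in $\lp r\Lambda$ is Gorenstein projective.
\end{itemize}
It holds if $\Lambda$ is at most $r$-Gorenstein. The next theorem therefore contains \cite[Theorem B]{CK}, and it replaces the hypothesis of that theorem by a necessary and sufficient one.

\begin{thm}\label{C}
Let $M$ be an $n$-rigid generator-cogenerator over $A$, where $n\geq1$. Let $\Lambda=\End_A(M)$ and $0\leq m\leq n$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ satisfies $(G_{n+m+2})$.
\item $M$ is $(n,m)$-ortho-symmetric, and $\Hom_A(M,-)$ induces an equivalence of Frobenius categories from $\lp nM\cap M^{\bot n}$ to the category of Gorenstein projective $\Lambda$-modules.
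\end{enumerate}
If $m<n$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $M$ is $(n,m)$-ortho-symmetric.
\end{enumerate}
\end{thm}

For $m\leq1$ these conditions force $\Lambda$ to be at most $(n+m+2)$-Gorenstein, by \cite[Proposition 3.15]{CK}. For larger $m$ this converse is left undecided in \cite{CK}. It fails in every remaining case.

\begin{thm}\label{D}
Let $2\leq m\leq n$.
\begin{enumerate}
\item For every $q\geq2$ there is an $n$-rigid generator-cogenerator which satisfies the conditions of Theorem \ref{C} and whose endomorphism algebra has global dimension $(n+3)q+1$.
\item There is an $(n,m)$-ortho-symmetric module over a symmetric algebra whose endomorphism algebra has infinite self-injective dimension on both sides.
\end{enumerate}
\end{thm}

\emph{Comparison with related results.}
The $n$-ortho-symmetric modules are the $(n+1)$-precluster tilting modules of Iyama and Solberg \cite{IS}. Derived equivalence for maximal $1$-orthogonal modules is due to Iyama \cite[5.3.3]{I2}. There are analogues for maximal modifying modules in dimension three \cite{IW} and for almost $2$-cluster tilting modules \cite[Proposition 4.17]{LZ}. Our proof that (1) implies (2) in Theorem \ref{A} is a short addition to the approximation argument of \cite[Section 4]{CK}. Most of the work goes into Theorems \ref{B} and \ref{D}.

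In higher degrees, positive results are known in hereditary and finite situations. Basic maximal rigid objects in a higher cluster category of a hereditary algebra have equally many summands \cite{Wr}. Bin, Han and Hu \cite{BHH} recently proved that maximal $n$-orthogonal modules over a representation-finite self-injective algebra have derived equivalent endomorphism algebras, for $k$ algebraically closed. We make no claim about Iyama's questions on maximal $n$-\emph{orthogonal} modules over arbitrary algebras (see \cite{I2} and \cite[2.5]{I3}). The algebras in Theorem \ref{B} have modules with unbounded Betti numbers, so by \cite{EH} they have no maximal $n$-orthogonal modules.

Theorem \ref{C} combines results of \cite{CK} with a standard device: complexes of projective modules which stay exact when dualised, as in \cite{RZ,AT}. A related description of perpendicular categories is \cite[2.6.2]{I2}. Our examples start from symmetric algebras with radical cube zero, and use recursions for Betti numbers of a classical kind (compare \cite{Le}). Theorem \ref{B} also uses zigzag algebras \cite{HK} and their twist functors \cite{KS,RoZ}.

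\medskip
Section \ref{s2} records the results we quote. Theorems \ref{C} and \ref{D} are proved in Section \ref{s3}. Section \ref{s4} constructs the completions in Theorem \ref{A} and shows that maximality is a derived invariant. Section \ref{s5} proves Theorem \ref{B} and finishes the proof of Theorem \ref{A}.

\section{Preliminaries}\label{s2}

Algebras and modules are finite-dimensional, modules are left modules, functors are $k$-linear and $D=\Hom_k(-,k)$. Maps are composed from right to left, but $\End_A(M)$ carries the multiplication for which $\Hom_A(M,X)$ is a left module. Throughout, $n\geq1$ and
\[
p:=n+2 .
\]

\subsection{Rigid generator-cogenerators.}

Let $M$ be an $n$-rigid generator-cogenerator over $A$ and $\Lambda=\End_A(M)$. The functor $\Hom_A(M,-)$ is fully faithful. Let $\G(M)$ be the category of $A$-modules $X$ for which $\Hom_A(M,X)$ is Gorenstein projective, and put $\tau_{n+1}=\tau\Omega^n$. We use the following facts. (In \cite[Section 3]{CK}, $M$ is assumed to be neither projective nor injective. Otherwise $A$ is self-injective, $\add M=\add A$, and (F1)--(F3) are clear.)

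\begin{itemize}
\item[(F1)] $\G(M)$ is contained in $\lp nM\cap M^{\bot n}$. It is a Frobenius category with projective objects $\add M$, equivalent via $\Hom_A(M,-)$ to the Frobenius category of Gorenstein projective $\Lambda$-modules. For $X,Y\in\G(M)$ and $1\leq i\leq n$, the space $\Ext^i_A(X,Y)$ is naturally isomorphic to $\Hom(X,Y[i])$ in the stable category $\G(M)/[M]$ \cite[Lemma 3.5]{CK}.
\item[(F2)] For $0\leq m<n$, the module $M$ is $(n,m)$-ortho-symmetric if and only if $\G(M)=\lp nM\cap M^{\bot m}$ \cite[Corollary 3.6]{CK}.
\item[(F3)] $M$ is $n$-ortho-symmetric if and only if $\add M=\add(\tau_{n+1}M\oplus DA)$, and then $\Lambda$ is Gorenstein. If $A$ is symmetric and $X$ is basic without projective summands, then $A\oplus X$ is $n$-ortho-symmetric if and only if $X$ is $n$-rigid and $\Omega^pX\simeq X$ \cite[Corollaries 3.18 and 5.4]{CK}.
\item[(F4)] $\tau_{n+1}$ is an equivalence $\lp nA/[A]\to(DA)^{\bot n}/[DA]$. For $X\in\lp nA$ and $1\leq i\leq n$ there is a natural isomorphism $\Ext^i_A(-,\tau_{n+1}X)\simeq D\Ext_A^{n+1-i}(X,-)$ \cite[1.4.1 and Theorem 1.5]{I1}.
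\item[(F5)] Let $(M,N)$ be an $\{n\}$-pair. Let $K$ be the kernel of a right $\add M$-approximation of $N$, and $C$ the cokernel of a left $\add N$-approximation of $M$. Then $M\oplus K$ and $N\oplus C$ are $n$-ortho-symmetric \cite[Lemmas 4.1 and 4.2]{CK}.
\item[(F6)] Let $A$ be self-injective and $X$ indecomposable and non-projective. If $\End_A(A\oplus X)$ has finite self-injective dimension $g$ on one side, then $g\geq2$ and $\tau\Omega^{g-2}X\simeq X$ \cite[Corollary 3.25]{CK}.
\end{itemize}

\subsection{Gradings and linear parts.}

For a $\Z/p$-graded algebra $R$, let $R^\sharp$ be the algebra of matrices $(r_{ij})_{i,j\in\Z/p}$ with $r_{ij}\in R_{i-j}$. Its modules are the graded $R$-modules. If $R$ has a symmetrising form $\lambda$ which vanishes outside $R_0$, then $(r_{ij})\mapsto\sum_i\lambda(r_{ii})$ is a symmetrising form on $R^\sharp$.

A complex of projective modules is \emph{minimal} if its differential has image in the radical. The following observation is the source of our numerical estimates.

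\begin{Lem}\label{linear}
Let $(E,\delta)$ be a complex of vector spaces. Suppose that $E=E_0\oplus E_1\oplus E_2$ as a graded space, with $\delta E_0\subseteq E_1\oplus E_2$, $\delta E_1\subseteq E_2$ and $\delta E_2=0$. If $H^i(E)=0$, then the components of $\delta$ form an exact sequence
\[
E_0^{i-1}\xrightarrow{\ \delta_0\ }E_1^i\xrightarrow{\ \delta_1\ }E_2^{i+1}.
\]
\end{Lem}

\begin{proof}
The equation $\delta^2=0$ gives $\delta_1\delta_0=0$. An element $f\in E_1^i$ with $\delta_1f=0$ is a cycle, so $f=\delta(g_0+g_1+g_2)$ with $g_j\in E_j^{i-1}$. Comparing components in $E_1$ gives $f=\delta_0g_0$.
\end{proof}

\section{Ortho-symmetry and Gorenstein properties}\label{s3}

\subsection{Introduction.}

We first match the modules in $\lp nM\cap M^{\bot m}$ with complexes of projective $\Lambda$-modules which are exact, together with their duals, at $n+m+2$ consecutive places. This gives Theorem \ref{C}. Both families in Theorem \ref{D} then come from one local algebra of dimension six, graded in two ways.

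\subsection{Proof of Theorem \ref{C}.}

Put $r=n+m+2$. By (F1) and (F2), statement (2) is equivalent to
\begin{equation}\label{incl}
\lp nM\cap M^{\bot m}\subseteq\G(M),
\end{equation}
and so is (3) when $m<n$. We show that \eqref{incl} is equivalent to $(G_r)$.

Call a complex $P_{r+1}\to\dots\to P_0$ of projective $\Lambda$-modules \emph{doubly exact} if it and its $\Lambda$-dual are exact at the places $1,\dots,r$. Put $C_j=\Coker(P_{j+1}\to P_j)$. The modules occurring as $C_0$ are exactly those in $\lp r\Lambda$. For $0\leq j<r$ there is an exact sequence $0\to C_{j+1}\to P_j\to C_j\to0$ whose first map is a left $\add\Lambda$-approximation. So $C_j$ is Gorenstein projective if and only if $C_{j+1}$ is. Hence $(G_r)$ says that $C_{m+2}$ is Gorenstein projective for every doubly exact complex, and it suffices to prove the following.

\smallskip
\emph{Claim.} The modules occurring as $C_{m+2}$ are exactly the modules $\Hom_A(M,X)$ with $X\in\lp nM\cap M^{\bot m}$.

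\smallskip
As $M$ is a generator, a doubly exact complex has the form $\Hom_A(M,M_\bullet)$ for a complex $M_\bullet$ in $\add M$ which is exact at $1,\dots,r$. Its $\Lambda$-dual is $\Hom_A(M_\bullet,M)$. Consider any complex $M_\bullet$ in $\add M$ which is exact at $1,\dots,r$. Put $X_j=\Img(M_j\to M_{j-1})$ and $X=X_{m+2}$. Then $\Hom_A(M,M_\bullet)$ is doubly exact if and only if the following all hold:
\begin{itemize}
\item[$(a_j)$] $M_j\to X_j$ is a right $\add M$-approximation, for $2\leq j\leq r+1$;
\item[$(b_j)$] $X_j\to M_{j-1}$ is a left $\add M$-approximation, for $1\leq j\leq r$.
\end{itemize}
In that case $C_{m+2}\simeq\Hom_A(M,X)$.

Use the exact sequences $0\to X_{j+1}\to M_j\to X_j\to0$ for $1\leq j\leq r$. Since $M$ is $n$-rigid, $(a_j)$ means $\Ext^1_A(M,X_{j+1})=0$, and $(b_{j+1})$ means $\Ext^1_A(X_j,M)=0$. Dimension shifting gives
\begin{align*}
\Ext^i_A(M,X)&\simeq\Ext^1_A(M,X_{m+3-i})&&(1\leq i\leq m),\\
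\Ext^i_A(X,M)&\simeq\Ext^1_A(X_{m+1+i},M)&&(1\leq i\leq n).
\end{align*}
So $X\in\lp nM\cap M^{\bot m}$ if and only if $(a_j)$ holds for $j\leq m+1$ and $(b_j)$ holds for $j\geq m+3$. The remaining conditions can be arranged for any given $X$, by splicing successive right and left $\add M$-approximations of $X$. This proves the claim and the theorem. \qed

\subsection{A local algebra.}

Let
\[
H=k[x_1,x_2,y_1,y_2]/(x_ix_j,\ y_iy_j,\ x_1y_2,\ x_2y_1,\ x_1y_1-x_2y_2),
\]
where $i,j\in\{1,2\}$. Then $H=k\oplus W\oplus k\omega$, where $W$ is spanned by the variables and $\omega=x_1y_1$. The algebra $H$ is symmetric with socle $k\omega$. Grade it by $\Z$ or $\Z/p$, with $\deg x_i=a$ and $\deg y_i=b$. For a graded module $Y$, let $Y\sh s$ be $Y$ with all degrees raised by $s$.

Let $F_\bullet$ be a minimal complex of graded free $H$-modules, and let $t_i(s)$ be the number of generators of $F_i$ in degree $s$. If $F_\bullet$ is exact at $i$, then Lemma \ref{linear}, applied in degree $s$, gives
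\begin{equation}\label{betti}
2t_i(s-a)+2t_i(s-b)\leq t_{i+1}(s)+t_{i-1}(s-a-b).
\end{equation}
Summing over $s$, we get
\begin{equation}\label{total}
4\rk F_i\leq\rk F_{i+1}+\rk F_{i-1}.
\end{equation}
In particular, a periodic minimal exact complex is zero, as one sees by taking $\rk F_i$ maximal.

\subsection{Proof of Theorem \ref{D}(1).}

Grade $H$ by $\Z$ with $a=q$ and $b=1$. Put $L=(p+1)q+1$, and let $\Lambda$ be the matrix algebra $(H_{i-j})_{0\leq i,j\leq L}$. Its modules are the graded $H$-modules concentrated in degrees $0,\dots,L$. The truncation $Y\mapsto Y/Y_{>L}$ is exact. The indecomposable projective $\Lambda$-modules $P(s)$, $0\leq s\leq L$, are the truncations of the $H\sh s$. Since $H\sh s$ is the graded injective hull of $k\sh{s+q+1}$, the module $P(s)$ is injective for $s\leq pq$.

\smallskip
\emph{Claim 1.} In the minimal free resolution $F_\bullet$ of $k$ over $H$, the generators of $F_i$ have degrees in $[i,iq]$, and $t_i(i)\neq0$.

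The ranks start with $1,4$ and increase by \eqref{total}. So for $i\geq1$ the indecomposable module $\Omega^ik\subseteq\rad F_{i-1}$ is not simple, and its socle $\omega F_{i-1}$ lies in its radical. Hence its top embeds into $\rad F_{i-1}/\omega F_{i-1}$. The bounds on the degrees follow by induction. Now \eqref{betti} with $s=i+1$ gives $2t_i(i)\leq t_{i+1}(i+1)$ for $i\geq1$, and $t_1(1)=2$.

\smallskip
Truncating $F_\bullet\sh s$ gives the minimal projective resolution of the simple $\Lambda$-module $k\sh s$. Its length is $L-s$. So $\Lambda$ has global dimension $L=(n+3)q+1$.

\smallskip
\emph{Claim 2.} The dominant dimension of $\Lambda$ is at least $p$.

The injective hull of $k\sh s$ is projective for $s>q$. For $s\leq q$ and $i<p$, the $i$-th term of the resolution of $k\sh s$ is generated in degrees at most $pq$. Therefore $\Ext^i_\Lambda(k\sh s,P(s'))=0$ for $s'>pq$. So the first $p$ terms of the minimal injective coresolution of each $P(s')$ are projective.

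\smallskip
\emph{Claim 3.} Put $\ell=p+2=n+4$. Every $Y\in\lp\ell\Lambda$ is projective.

Truncation is fully faithful on the modules $H\sh s$ with $0\leq s\leq L$. So the minimal projective resolution $P_\bullet$ of $Y$ is the truncation of a minimal complex of free $H$-modules generated in degrees $[0,L]$, which we now call $F_\bullet$. In the degrees $[0,L]$ it is exact at all $i\geq1$. For $0\leq s\leq L$, the complex $\Hom_\Lambda(P_\bullet,P(s))$ is the complex of degree zero maps $F_\bullet\to H\sh s$. This is $k$-dual to the part of $F_\bullet$ in degree $s+q+1$. As $F_\bullet$ lives in degrees $[0,L+q+1]$, it follows that $F_\bullet$ is exact at $1,\dots,\ell$.

Fix an integer $c$ with $1-q\leq c\leq-1$. Put
\[
u_i=t_i(c+iq),\qquad v_i=t_i(c+(i-1)q+1).
\]
Then \eqref{betti} with $s=c+iq+1$ reads $2v_i+2u_i\leq v_{i+1}+u_{i-1}$ for $1\leq i\leq\ell$. We have $u_0=0$ since $c<0$, and $v_{\ell+1}=0$ since $c+\ell q+1>L$. Adding the inequalities gives $u_i=v_i=0$ for $1\leq i\leq\ell$. Letting $c$ vary, we see that $F_i$ has no generators with degree in $[(i-1)q,iq-1]$.

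Every generator of $F_i$, $i\geq1$, has non-zero image in $F_{i-1}$. By induction, $F_i$ is therefore generated in degrees at least $iq$, for all $i\leq\ell$. As $\ell q>L$, we get $F_\ell=0$. So $Y$ has projective dimension $e<\ell$. If $Y\ne0$, then $\Ext^e_\Lambda(Y,\Lambda)\neq0$, which forces $e=0$.

\smallskip
An algebra of dominant dimension at least $n+2$ is the endomorphism algebra of an $n$-rigid generator-cogenerator \cite{Mu}. By Claim 2 this applies to $\Lambda$. By Claim 3, $\Lambda$ satisfies $(G_{n+m+2})$ for every $m\geq2$. \qed

\subsection{Proof of Theorem \ref{D}(2).}

Now grade $H$ by $\Z/p$ with $a=1$ and $b=0$. Then $H=H_0\oplus H_1$, the ideal $H_1$ is its own annihilator, and
\[
B:=H/H_1=k[y_1,y_2]/(y_1,y_2)^2.
\]
Let $R=H[\varepsilon]/(\varepsilon^2)$ with $\deg\varepsilon=-1$. Its socle $k\omega\varepsilon$ has degree zero, so $A=R^\sharp$ is symmetric. Put $X=R\otimes_HB$ and $M=A\oplus X$.

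The module $X$ is induced from $B$ and coinduced from $B\sh{p-1}$. So for every $A$-module $Y$,
\begin{equation}\label{adj}
\Ext^i_A(X,Y)\simeq\Ext^i_H(B,Y),\qquad
\Ext^i_A(Y,X)\simeq\Ext^i_H(Y,B\sh{p-1}),
\end{equation}
where extensions over $H$ are taken in the graded category.

We have $\Omega B=H_1$. Hence, for $i\geq1$, the $i$-th term of the minimal resolution of $B$ is generated in degrees among $1,\dots,i$. For $i\leq n$ these avoid $0$ and $p-1$. Since $X\simeq B\oplus B\sh{p-1}$ over $H$, the module $M$ is $n$-rigid.

The module $X$ has simple top and is not projective. It is not $\Omega$-periodic, by restriction to $H$ and \eqref{total}. Since $\tau=\Omega^2$, (F6) shows that $\End_A(M)$ has infinite self-injective dimension on both sides.

It remains to prove ortho-symmetry. Let $Y$ be an $A$-module. Let $F_\bullet$ be its minimal complete resolution as a graded $H$-module, so that $Y\simeq\Coker(F_1\to F_0)$ up to free summands. The degree $s$ part $C^s_\bullet$ of $B\otimes_HF_\bullet$ is a minimal complex of free $B$-modules of ranks $t_i(s)$. Consider the conditions
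\[
(L_i):\ C^0_\bullet\text{ is exact at }i,\qquad
(R_i):\ \Hom_B(C^{p-1}_\bullet,B)\text{ is exact at }i.
\]
For $i\geq1$, \eqref{adj} shows that $\Ext^i_A(Y,X)=0$ is equivalent to $(R_i)$. Also, $\Ext^i_A(X,Y)$ is the degree zero part of the homology of $\Hom_H(B,F_\bullet)=H_1F_\bullet$ at $-i-1$. Since $F_\bullet$ is exact and $F_\bullet/H_1F_\bullet=B\otimes_HF_\bullet$, its vanishing is equivalent to $(L_{-i})$. Put
\[
\sigma_j=\sum_{s=0}^{p-1}t_{j+s}(s).
\]

\emph{Claim 1.} $(L_j)$ and $(R_{j+p})$ imply $\sigma_j=\sigma_{j+1}=0$.

In a minimal complex of free $B$-modules the differential kills the radical, and $\dim\rad B=2$. So the two conditions give
\[
2t_j(0)\leq t_{j+1}(0),\qquad 2t_{j+p}(p-1)\leq t_{j+p-1}(p-1).
\]
Add to these the inequalities \eqref{betti} with $i=j+s$ for $1\leq s\leq p-1$. The result is $2(\sigma_j+\sigma_{j+1})\leq\sigma_j+\sigma_{j+1}$.

\smallskip
\emph{Claim 2.} If $\sigma_{j-1}=0$ and $(L_j)$ holds, then $\sigma_j=0$. If $\sigma_{j+1}=0$ and $(R_{j+p-1})$ holds, then $\sigma_j=0$.

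Both $F_\bullet$ and its $H$-dual are minimal and exact. So the matrices of the differential have no zero row and no zero column. Their entries have degree $0$ or $1$. Hence $t_i(s)\neq0$ implies
\[
t_{i-1}(s)+t_{i-1}(s-1)\neq0\quad\text{and}\quad t_{i+1}(s)+t_{i+1}(s+1)\neq0.
\]
In the first situation $C^0_{j-1}=0$, so $(L_j)$ and minimality give $t_j(0)=0$. The first implication then gives $t_{j+s}(s)=0$ by increasing induction on $s$. In the second situation $C^{p-1}_{j+p}=0$, so $t_{j+p-1}(p-1)=0$. Now use the second implication and decreasing induction on $s$.

\smallskip
If $Y\in\lp nM\cap M^{\bot2}$, apply Claim 1 with $j=-2$ and then the second half of Claim 2. If $Y\in\lp2M\cap M^{\bot n}$, apply Claim 1 with $j=-n$ and then the first half. In both cases $\sigma_j=0$ for $-n\leq j\leq-1$. Thus $C^0_{-i}=0=C^{p-1}_i$ for $1\leq i\leq n$, and $Y\in\lp nM\cap M^{\bot n}$. It follows that, for $2\leq m\leq n$,
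\[
\lp nM\cap M^{\bot m}=\lp nM\cap M^{\bot n}=\lp mM\cap M^{\bot n}.
\]
So $M$ is $(n,m)$-ortho-symmetric. \qed

\section{Completions and derived equivalences}\label{s4}

\subsection{Introduction.}

In \cite{CK}, maximality ensures that the modules $K$ and $C$ in (F5) add no new summands. We keep both modules, and still obtain a tilting module. We then show that maximality can be read off from the singularity category of the endomorphism algebra.

\subsection{Simultaneous completion.}

\begin{Prop}\label{completion}
In the situation of {\rm(F5)}, put $M'=M\oplus K$ and $N'=N\oplus C$. Then $\Hom_A(M',N')$ is a tilting $\End_A(M')$-module of projective dimension at most one, with endomorphism algebra $\End_A(N')$.
\end{Prop}

\begin{proof}
Put $F=\Hom_A(M',-)$ and $\Gamma=\End_A(M')$. We have exact sequences
\[
0\to K\to M_0\to N\to0,\qquad 0\to M\to N_0\to C\to0
\]
with $M_0\in\add M$ and $N_0\in\add N$. They stay exact under $F$, because $M'$ is $1$-rigid by (F5). The first shows that $FN$ has projective dimension at most one. The second then shows the same for $FC$.

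A projective resolution of $FN'$ thus comes from an exact sequence $0\to M'_1\to M'_0\to N'\to0$ with $M_i'\in\add M'$. As $F$ is fully faithful, $\Ext^1_\Gamma(FN',FN')$ is the cokernel of $\Hom_A(M_0',N')\to\Hom_A(M_1',N')$. This embeds into $\Ext^1_A(N',N')$, which vanishes by (F5).

The thick subcategory of the derived category generated by $FN'$ contains $FM$ by the second sequence, and then $FK$ by the first. So it contains $\Gamma$, and $FN'$ is tilting. Full faithfulness identifies its endomorphism algebra.
\end{proof}

\subsection{Derived invariance of maximality.}

\begin{Prop}\label{invariant}
Let $M$ and $N$ be $n$-ortho-symmetric modules with derived equivalent endomorphism algebras. Then $M$ is maximal if and only if $N$ is.
\end{Prop}

\begin{proof}
By (F1), (F3) and Buchweitz's theorem \cite{Bu}, $\T=\G(M)/[M]$ is triangle equivalent to the singularity category of $\End_A(M)$. This category is a derived invariant \cite{Ri}. So it suffices to express maximality in terms of $\T$.

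By (F2), $\G(M)=\lp nM=M^{\bot n}$. For $X\in\G(M)$, (F4) and (F1) give $\tau_{n+1}X\in\G(M)$ and
\[
D\Hom_\T(X,-[n])\simeq\Hom_\T(-,(\tau_{n+1}X)[1]).
\]
Let $X$ be a basic $A$-module without summands in $\add M$. The module $M\oplus X$ is $n$-rigid if and only if $X\in\G(M)$ and $\Hom_\T(X,X[i])=0$ for $1\leq i\leq n$. By (F3), it is then $n$-ortho-symmetric if and only if $\add(M\oplus\tau_{n+1}X)=\add(M\oplus X)$. By (F4), $\tau_{n+1}X$ is basic with as many summands as $X$, so this means $\tau_{n+1}X\simeq X$ in $\T$.

By Yoneda's lemma, $M$ is therefore maximal if and only if $\T$ has no non-zero basic object $X$ with $\Hom_\T(X,X[i])=0$ for $1\leq i\leq n$ and $D\Hom_\T(X,-[n])\simeq\Hom_\T(-,X[1])$.
\end{proof}

\section{Maximal ortho-symmetric modules over symmetric algebras}\label{s5}

\subsection{Introduction.}

Fix the data of Theorem \ref{B}. The modules over our algebra $A$ will be periodic complexes over a zigzag algebra $S$ with many arrows. Ortho-symmetric modules turn out to be projective over $S$ (Lemma \ref{periodic}), so twist functors act on them. A dimension count shows that a rigid complex whose rank is minimal in its orbit has zero differential (Proposition \ref{stalk}). This classifies all $n$-ortho-symmetric $A$-modules up to twists.

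\subsection{The algebra.}

Put $T=\Sigma\cup\{-1,0\}\subseteq\Z/p$, and note that $p\geq4$ and $n\equiv-2$. The hypothesis on $\Sigma$ says precisely that
\begin{equation}\label{spread}
T\text{ is not contained in a set of three consecutive residues.}
\end{equation}
In particular, $\Sigma\ne\emptyset$ and $|T|\geq3$. Put $c=c_1+\dots+c_s$ and $w=4p(c+1)$. Take the graph with vertex set $I_1\sqcup\dots\sqcup I_s$, where $|I_j|=c_j$, in which two vertices are joined exactly when they lie in different parts. Let $\bar S=\prod_uke_u$, with one factor for each vertex.

Define a $\Z/p$-graded $\bar S$-bimodule $W$ as follows. If $u,v$ lie in the same part, then $e_uWe_v=0$. If $u\in I_j$ and $v\in I_l$ with $j<l$, then $e_uWe_v$ has dimension $w$ in each degree in $T$ and is zero in the other degrees, and
\[
(e_vWe_u)_{-1-i}=D\big((e_uWe_v)_i\big).
\]
Let $S=\bar S\oplus W\oplus\bar S\omega$, with $\omega$ central of degree $-1$. For $x\in e_uWe_v$ and $y\in e_vWe_u$ put $xy=\langle x,y\rangle e_u\omega$, using the evaluation pairing. All other products of elements of the spaces $e_uWe_v$ and $\bar S\omega$ are zero. The sum of the coefficients of the $e_u\omega$ is a symmetrising form on $S$.

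Let $R=S[\partial]/(\partial^2)$, with $\partial$ central of degree $1$, and put $A=R^\sharp$. Since $\omega\partial$ has degree zero, $A$ is symmetric. It is basic and connected, and $\rad^4A=0$.

An $A$-module is a graded $S$-module with an $S$-linear differential $\partial$ of degree one. Let $\K$ be the full subcategory of the stable category of $A$ given by the modules which are projective over $S$. We call them \emph{complexes}. The projective $A$-modules are the contractible complexes, so $\K$ is the homotopy category of complexes. Its shift $[1]=\Omega^{-1}$ shifts the grading and changes the sign of $\partial$. For $X,Y\in\K$ and $i\geq1$,
\[
\Ext^i_A(X,Y)=H^i\Hom_S(X,Y).
\]
Here the $i$-th term of the Hom complex consists of the maps of degree $i$ modulo $p$, and its differential is $\delta f=\partial f-(-1)^if\partial$.

Write $P_u$ for $Se_u$ with zero differential. Then
\begin{equation}\label{ext}
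\Ext^i_A(P_u,P_v)=(e_uSe_v)_i\quad(i\geq1),\qquad P_u[p]=P_u .
\end{equation}

\begin{Lem}\label{periodic}
If $\Omega^pX\simeq X$ in the stable category of $A$, then $X\in\K$.
\end{Lem}

\begin{proof}
Otherwise, restriction to $S$ yields a non-zero periodic minimal exact complex of projective $S$-modules $S\otimes_{\bar S}V_i$. Every vertex has a neighbour, so Lemma \ref{linear} gives
\[
w\dim V_i\leq\dim(W\otimes_{\bar S}V_i)\leq\dim V_{i+1}+\dim V_{i-1}.
\]
This is impossible when $\dim V_i$ is maximal.
\end{proof}

\subsection{Twists.}

Each object of $\K$ is isomorphic to a minimal complex $X=S\otimes_{\bar S}V$. For any complex $X'$ representing the same object, $V$ is the cohomology of $\bar S\otimes_SX'$. Put $V_u=e_uV$ and $U_u=e_uW\otimes_{\bar S}V$. We call $(\dim V_u)_u$ the \emph{rank vector} of $X$, and $\dim V$ its \emph{rank}.

The differential on $e_uX=V_u\oplus U_u\oplus\omega V_u$ has components
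\[
\alpha_u:V_u\to U_u,\qquad \omega\beta_u:U_u\to\omega V_u,\qquad \omega\gamma_u:V_u\to\omega V_u.
\]
Here $\alpha_u$ has degree one, while $\beta_u:U_u\to V_u$ and $\gamma_u:V_u\to V_u$ have degree two. Moreover $\beta_u\alpha_u=0$. We write $\alpha,\beta,\gamma$ for the direct sums over all $u$.

The functors in the next lemma are the twists of \cite{KS,RoZ}. We recall the argument, since our complexes are periodic.

\begin{Lem}\label{twist}
For each vertex $u$ there are mutually inverse autoequivalences $\Theta_u^{\pm}$ of $\K$ which commute with $[1]$ up to isomorphism. They change only the $u$-th entry of the rank vector. For $\Theta_u^+X$ and $\Theta^-_uX$ this entry is, respectively,
\[
\dim V_u+\dim U_u-2\rk\beta_u\quad\text{and}\quad\dim V_u+\dim U_u-2\rk\alpha_u.
\]
In particular, they preserve the rank vector modulo two.
\end{Lem}

\begin{proof}
Put $e=e_u$. Consider the complexes of graded bimodules
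\[
Q^+=(Se\otimes_keS\to S),\qquad Q^-=(S\to Se\otimes_keS),
\]
with $S$ in cohomological degree zero. The first map is multiplication. The second sends $1$ to $\sum x\otimes x^*$, for dual homogeneous bases of $Se$ and $eS$; its target is regraded so that the map has degree zero. Up to regrading of the terms, $Q^+\otimes_SQ^-$ is
\[
Se\otimes_k eS\lra S\oplus(Se\otimes_k eSe\otimes_k eS)\lra Se\otimes_k eS,
\]
and $eSe=ke\oplus ke\omega$. The component of the first map into $Se\otimes e\omega\otimes eS$ is an isomorphism. So is the restriction of the second map to $Se\otimes e\otimes eS$. Cancelling both shows that $Q^+\otimes_SQ^-$ is homotopy equivalent to $S$. The same argument applies to $Q^-\otimes_SQ^+$.

Let $\Theta^\pm_uX$ be the total complex of $Q^\pm\otimes_SX$, with signs determined by the cohomological degree in $Q^\pm$. These functors are mutually inverse and commute with $[1]$.

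The complex $\bar S\otimes_S\Theta^+_uX$ agrees with $V$ away from $u$. At $u$ it is the cone of the projection $eX\to V_u$, whose kernel is the complex $U_u\to\omega V_u$. For $\Theta^-_u$ one obtains instead, up to shift, the cone of the inclusion $\omega V_u\to eX$, whose cokernel is the complex $V_u\to U_u$. Taking cohomology gives the two formulas. Finally, $\dim U_u$ is divisible by the even number $w$.
\end{proof}

\subsection{Rigid complexes of minimal rank.}

\begin{Prop}\label{stalk}
Let $X\in\K$ be basic and $n$-rigid. Suppose that no $\Theta^\pm_uX$ has smaller rank than $X$. Then $X\simeq\bigoplus_{u\in I}P_u[i_u]$ for some integers $i_u$ and some subset $I$ of one of the parts $I_j$.
\end{Prop}

\begin{proof}
Take $X$ minimal. By Lemma \ref{twist},
\begin{equation}\label{half}
\rk\alpha_u\leq\tfrac12\dim U_u\quad\text{and}\quad\rk\beta_u\leq\tfrac12\dim U_u\quad\text{for all }u.
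\end{equation}
Upper indices denote degrees. Define
\begin{align*}
m_{uv}&=\sum_{i=1}^n\dim\Hom_k(V_u,\,e_uWe_v\otimes_kV_v)^i,\\
r_i(u)&=\dim\End_k(V_u)^{i-1}-\dim\Hom_k(\Coker\beta_u,\Ker\alpha_u)^{i-1},\\
\rho_u&=\sum_{i=1}^nr_i(u),\qquad\qquad \Delta_u=\sum_vm_{uv}-\rho_u .
\end{align*}
The pairing on $W$ matches the degrees $i$ and $-1-i$, and $i\mapsto-1-i$ permutes $\{1,\dots,n\}$ modulo $p$. Therefore $m_{uv}=m_{vu}$. Also $\rho_u\leq(\dim V_u)^2$.

\smallskip
\emph{Claim 1.} $\sum_{\{u,v\}}m_{uv}\leq\sum_u\rho_u$, where the first sum runs over the edges.

Write $\Hom_S(X,X)=\Hom_{\bar S}(V,S\otimes_{\bar S}V)=E_0\oplus E_1\oplus E_2$ according to $S=\bar S\oplus W\oplus\bar S\omega$. By Lemma \ref{linear}, for $1\leq i\leq n$ the dimension of $E_1^i$ is the sum of the ranks of $\delta_0$ on $E_0^{i-1}$ and of $\delta_1$ on $E_1^i$.

For $f\in\End_k(V_u)$ we have $\delta_0f=\alpha f\pm(1\otimes f)\alpha$. For $x\in W$ and $\xi\in V$,
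\[
x\cdot(1\otimes f)\alpha(\xi)=\omega f\beta(x\otimes\xi).
\]
Since the pairing on $W$ is non-degenerate, $\delta_0f=0$ whenever $\alpha_uf=0$ and $f\beta_u=0$. So the first rank is at most $\sum_ur_i(u)$.

Identify $E_2^{i+1}$ with $\bigoplus_u\End_k(V_u)^{i+2}$. For $f\in E_1^i$ and $\xi\in\Ker\alpha_u$ we have $(\delta_1f)(\xi)=\beta_uf(\xi)$. So $\delta_1f$ maps $\Ker\alpha_u$ into $\Img\beta_u$. The endomorphisms of $V_u$ of degree $i+2$ with this property form a space of dimension
\[
\dim\End_k(V_u)^{i+2}-\dim\Hom_k(\Ker\alpha_u,\Coker\beta_u)^{i+2}=r_{n+1-i}(u),
\]
because $-(i+2)\equiv n-i$. So the second rank is at most $\sum_ur_{n+1-i}(u)$. As $\sum_{i=1}^n\dim E_1^i=2\sum_{\{u,v\}}m_{uv}$, the claim follows.

\smallskip
Fix a vertex $u$. For $l\in\Z/p$ put
\begin{gather*}
g_l=\dim V_u^l,\qquad d_l=\dim U_u^l,\\
a_l=\rk(\alpha_u:V_u^{l-1}\to U_u^l),\qquad b_l=\rk(\beta_u:U_u^l\to V_u^{l+2}),
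\end{gather*}
and $h_l=d_l-a_l-b_l\geq0$. Call $(l,l')\in(\Z/p)^2$ \emph{admissible} if $l'-l\notin\{1,2\}$.

\smallskip
\emph{Claim 2.} $\Delta_u$ is at least each of the three non-negative numbers
\begin{equation}\label{three}
\sum_{(l,l')\text{ adm.}}b_l(d_{l'}-b_{l'}),\qquad
\sum_{(l,l')\text{ adm.}}(d_l-a_l)a_{l'},\qquad
\sum_j\ \sum_{l\neq j,\,j-1}g_jh_l .
\end{equation}

We have $\sum_vm_{uv}=\sum_j\sum_{l\neq j,j-1}g_jd_l$, and
\begin{align*}
r_i(u)&=\sum_j\big(g_jg_{j+i-1}-(g_j-b_{j-2})(g_{j+i-1}-a_{j+i})\big)\\
&=\sum_jg_j(a_{j+i}+b_{j-1-i})-\sum_lb_la_{l+2+i}.
\end{align*}
Summing over $1\leq i\leq n$ gives
\[
\Delta_u=\sum_j\ \sum_{l\neq j,\,j-1}g_jh_l+\sum_{(l,l')\text{ adm.}}b_la_{l'}.
\]
This proves the third bound. The double sum equals both $\sum g_{l+2}h_{l'}$ and $\sum h_lg_{l'-1}$, taken over the admissible pairs. The first two bounds now follow from $g_{l+2}\geq b_l$ and $g_{l'-1}\geq a_{l'}$.

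\smallskip
\emph{Claim 3.} The vertices $u$ with $V_u\neq0$ lie in a single part.

Suppose not. Let $\mu>0$ be the maximum of $\min(\dim V_u,\dim V_v)$ over all edges $\{u,v\}$. Call $u$ \emph{large} if $\dim V_u>\mu$, and \emph{small} otherwise. No edge joins two large vertices, so Claim 1 gives
\begin{equation}\label{budget}
\sum_{u\text{ large}}\Delta_u+\sum_{\substack{\{u,v\}\\ u,v\text{ small}}}m_{uv}\ \leq\sum_{u\text{ small}}\rho_u\ \leq\ c\mu^2 .
\end{equation}
All terms on the left are non-negative. Choose an edge with $\dim V_u\geq\dim V_v=\mu$. The space $e_uWe_v$ has dimension $w$ in at least three degrees, and only two residues lie outside $\{1,\dots,n\}$. Hence $m_{uv}\geq w\mu^2>c\mu^2$. So $u$ is large by \eqref{budget}. We show that $\Delta_u>c\mu^2$, which contradicts \eqref{budget}.

Put $\eta=(c+1)\mu=w\mu/(4p)$. Some homogeneous component of $V_v$ has dimension at least $\mu/p$. So there is a translate $T'$ of $T$ or of $-T$ such that $d_l\geq4\eta$ for all $l\in T'$. By \eqref{half}, both $\sum_l(d_l-b_l)$ and $\sum_l(d_l-a_l)$ are at least $\frac12\dim U_u\geq w\mu$. So each of these sums has a term which is at least $\eta$.

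We also need the following consequence of \eqref{spread}.
\begin{itemize}
\item[$(*)$] If $Z,Z'\subseteq\Z/p$ are non-empty and $T'\subseteq Z\cup Z'$, then $Z\times Z'$ contains an admissible pair.
\end{itemize}
Indeed, otherwise $Z'\subseteq\{l+1,l+2\}$ for all $l\in Z$. Then $Z$ or $Z'$ has just one element, and $Z\cup Z'$ lies in three consecutive residues.

Suppose that some $b_l\geq\eta$. Apply $(*)$ to $Z=\{l\mid b_l\geq\eta\}$ and $Z'=\{l\mid d_l-b_l\geq\eta\}$. The first bound in \eqref{three} gives $\Delta_u\geq\eta^2>c\mu^2$.

Suppose that some $a_l\geq\eta$. Apply $(*)$ to $Z=\{l\mid d_l-a_l\geq\eta\}$ and $Z'=\{l\mid a_l\geq\eta\}$. The second bound gives the same conclusion.

In the remaining case $h_l\geq2\eta$ for all $l\in T'$. As $|T'|\geq3$, the third bound gives $\Delta_u\geq2\eta\dim V_u>c\mu^2$. This proves Claim 3.

\smallskip
By Claim 3, $U_u=0$ whenever $V_u\neq0$. So $\alpha=0$ and $\partial=\omega\otimes\gamma$. Then $1\otimes\gamma$ is a chain map $X\to X[2]$. It is null-homotopic because $n\geq2$. Null-homotopic maps between minimal complexes have image in the radical, so $\gamma=0$. Thus $X$ is a direct sum of shifts of the $P_u$.

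If $P_u[i]$ and $P_u[i']$ both occurred with $i\not\equiv i'$, then $X$ would have self-extensions in the degrees $\pm(i-i')$ modulo $p$. At least one of these residues lies in $\{1,\dots,n\}$. Since $X$ is also basic, each $P_u$ occurs at most once up to shift.
\end{proof}

\subsection{Proof of Theorem \ref{B}.}

Let $I$ be a subset of a part. We have $e_uSe_v=0$ for distinct $u,v\in I$, and $e_uSe_u$ lives in degrees $0$ and $-1$. By \eqref{ext} and (F3), $A\oplus\bigoplus_{u\in I}P_u[i_u]$ is $n$-ortho-symmetric for all integers $i_u$. Put
\[
M_j=A\oplus\bigoplus_{u\in I_j}P_u .
\]
Then (1) follows from \eqref{ext} and the choice of $T$.

Let $A\oplus X$ be any basic $n$-ortho-symmetric module. By (F3) and Lemma \ref{periodic}, $X\in\K$. Choose a composite $\Phi$ of twists for which $\Phi X$ has minimal rank. By Proposition \ref{stalk},
\[
\Phi X\simeq\bigoplus_{u\in I}P_u[i_u]\quad\text{with }I\subseteq I_l\text{ for some }l.
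\]
The functor $\Phi^{-1}$ preserves $n$-rigidity and invariance under $[p]$. So
\[
A\oplus X\oplus\bigoplus_{u\in I_l\setminus I}\Phi^{-1}P_u
\]
is $n$-ortho-symmetric, and it has $c_l$ non-isomorphic indecomposable non-projective summands. If $A\oplus X$ is maximal, then $I=I_l$. This proves (2).

To see that $M_j$ is maximal, suppose that it is a summand of $A\oplus X$. For $u\in I_j$, the object $\Phi P_u$ is then a shift of some $P_{u'}$ with $u'\in I$. Rank vectors are preserved modulo two, so $u'=u$. Hence $I_j\subseteq I\subseteq I_l$. This forces $I=I_j$, so $\#(X)=c_j$ and $A\oplus X\simeq M_j$.

For (3), choose $I\subset I_2$ with $|I|=c_1$, and put $N=A\oplus\bigoplus_{u\in I}P_u$. Then $(M_1,N)$ is a $\Sigma$-pair with $\#(N)=\#(M_1)$. The module $M_1$ is maximal and $N$ is not. By Proposition \ref{invariant}, their endomorphism algebras are not derived equivalent. \qed

\subsection{Proof of Theorem \ref{A}.}

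Assume (1), and let $(M,N)$ be a $\Sigma$-pair. If $\Sigma\subseteq\{n\}$, then Proposition \ref{completion} gives (2). If $\Sigma\subseteq\{1\}$, then (F3) and (F4) give
\[
\Ext^i_A(N,M)\simeq D\Ext_A^{n+1-i}(M,\tau_{n+1}N)=0\qquad(1\leq i\leq n-1).
\]
So $(N,M)$ is an $\{n\}$-pair, and Proposition \ref{completion} applies to it.

If $M$ and $N$ are maximal, the completions in (2) do not change $\add M$ and $\add N$. So (2) implies (3). Derived equivalences preserve the number of simple modules, so (3) implies (4). If (1) fails, then $n\geq2$, and Theorem \ref{B} with $(c_1,c_2)=(1,2)$ shows that (4) fails. \qed

\end{document}
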